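# Coarsening density waves and persistent jet asymmetry in Bose fireworks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Bose condensate with periodically modulated interactions emits matter-wave jets. Fu *et al.* [Phys. Rev. Lett. **121**, 243001 (2018)] argued from simulations that early density waves fix the jet pattern, and that momentum conservation removes the asymmetry between opposite jets in the far field. Here we derive the jet correlations of the Bogoliubov theory exactly in the limit of a condensate much larger than the jet wavelength, for any gain, shape and flight time. Momentum conservation fixes the area of the back-to-back correlation peak but not its height. The trap acts as a lens, so an asymmetry survives in the far field, and a converging trap restores symmetry at a finite distance. For a disk we obtain the late-time asymmetry in closed form. We also show that the density-wave pattern diffuses in angle, and we compute how well it predicts the jets.

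---

Periodic driving opens regimes of a quantum gas that have no equilibrium counterpart [1]. One example is a flat condensate whose scattering length oscillates in time. Above a threshold amplitude it ejects pairs of atoms in narrow jets, known as Bose fireworks [2, 3]. The angular correlation function $g^{(2)}(\phi)$ of the jets peaks at $\phi=0$ and $\phi=\pi$. The measured $\pi$ peak is lower and wider, whereas the original theory, which neglects atomic motion during the drive, makes the peaks equal [2].

Fu *et al.* [4] studied this with Gross-Pitaevskii simulations. They identified a density-wave stage and proposed that it sets the jet pattern. They also found that the asymmetry $\eta=g^{(2)}(0)-g^{(2)}(\pi)$ fades with the distance $r$ and is numerically zero in momentum space, which they ascribed to momentum conservation. For a disk of radius $R$ and jet wavenumber $k_f$, a phenomenological count of overlapping modes gave

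$$
g^{(2)}(\pi)-1=\frac{1}{1+\arctan^2(R/r)/\delta\theta^2},\qquad \delta\theta\sim\frac1{k_fR}. \tag{1}
$$

Wu and Zhai [5] reproduced the measured correlations by solving the Bogoliubov equations numerically. They traced the asymmetry to interference among angular momentum channels, and also concluded that it disappears after a long flight. Arratia [6] described it as an acollinearity of the jets and left its origin open. Later work showed that the phase of the condensate is imprinted on the $\pi$ peak [7]. For related pair sources, correlations are known analytically at short times [8] and to first order in pair creation [9]. Ziń and Wasak [9] found, at that order, the mean-field phase that appears below.

In this paper we solve the stimulated problem for $k_fR\to\infty$, keeping the motion of the atoms and the trap. The solution confirms that density waves seed the jets and that near-field interference lowers the $\pi$ peak. It replaces Eq. (1) by a derived law with a different exponent, and it shows that far-field symmetry does not follow from momentum conservation. Derivations are in the Supplement.

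Our starting point is the two-dimensional Bogoliubov equation

$$
i\hbar\,\partial_t\delta\psi=\Big[-\frac{\hbar^2\nabla^2}{2m}+V-\mu+2Un_0\Big]\delta\psi+Un_0\,\delta\psi^\dagger , \tag{2}
$$

with $U=U_0+U_1\sin\omega t$ during the drive. The potential $V(\mathbf r)$ and the prescribed condensate density $n_0(\mathbf r)$ are bounded and vanish outside a region of size of order $R$. The field $\delta\psi$ starts in the vacuum. The jets have $\hbar^2k_f^2/2m=\hbar\omega/2+\mu$ and speed $v=\hbar k_f/m$. We measure lengths in units of $R$ and times in units of $R/v$, and define

$$
\epsilon=\frac1{k_fR},\qquad G=\frac{U_1n_0R}{2\hbar v}\ge0,\qquad W=\frac{(V+2U_0n_0)R}{\hbar v},\qquad \zeta=\frac{k_fR^2}{r}. \tag{3}
$$

The drive lasts a time $\tau$. The atoms then leave the trap and fly freely to the distance $r$, where their number per unit angle $N(\theta)$ is recorded. The case $\zeta=0$ is the far field, or momentum space.

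All results are limits $\epsilon\to0$ at fixed $G$, $W$, $\tau$ and $\zeta$. "Late times" means $\tau\to\infty$ afterwards. "The disk" means the geometry of Ref. [4]: a uniform condensate of radius $R$, surrounded by a barrier of height $V_0$ that extends to $R_{\rm out}$.

Fix a direction $\theta$. Let $s$ be the coordinate along it and $b$ the impact parameter. In the limit, the forward and backward envelopes $A$ and $B$ on each chord $b$ obey a closed system,

$$
(\partial_t+\partial_s)A=-iWA+GB^\dagger,\qquad (\partial_t-\partial_s)B^\dagger=iWB^\dagger+GA . \tag{4}
$$

Multiplying $A$ and $B^\dagger$ by $\exp(i\int_{-\infty}^sW\,ds')$ removes $W$. The potential therefore leaves the gain unchanged, and only gives each emitted pair the phase $-\Phi(b)$, where $\Phi(b)=\int W\,ds$. The remaining propagator is the real $2\times2$ block operator $\mathcal T=\exp[\tau(-\sigma_3\partial_s+G\sigma_1)]$, with $\sigma_j$ the Pauli matrices. It determines the density matrix and the pair amplitude of the chord,

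$$
\rho_b=\mathcal T_{12}\mathcal T_{12}^{T},\qquad \chi_b=\mathcal T_{11}\mathcal T_{21}^{T}. \tag{5}
$$

For a uniform condensate, each chord is a backward-wave oscillator, a system whose threshold and modes are long known [10, 11]. A chord of length $L$ is unstable when $GL>\pi/2$. Its amplitude then grows at the rate

$$
\lambda=\sqrt{G^2-\kappa^2},\qquad \kappa=G\sin\kappa L,\qquad \pi/2<\kappa L<\pi . \tag{6}
$$

In the disk $L=2\sqrt{1-b^2}$, so above threshold

$$
\lambda=\lambda_0-Db^2+O(b^4),\qquad D=\frac{G^2-\lambda_0^2}{1+2\lambda_0}. \tag{7}
$$

We turn first to the density waves in the disk. To compare two times in one shot we use a classical white-noise seed, as in Ref. [4]. The gain favors central chords, much as it favors the long axis of an elongated cloud [12]. Since $b$ is conjugate to the scaled angle $\xi=k_fR\,\phi$, Eq. (7) makes the late-time density-wave amplitude diffuse:

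$$
\partial_t\mathcal A=\lambda_0\mathcal A+D\,\partial_\xi^2\mathcal A . \tag{8}
$$

Up to a constant, the jet amplitude is the same solution continued to the complex time $\tau-i\zeta/2D$.

Let $\mathcal C$ be the correlation coefficient between the azimuthal structure factor at time $\tau'\le\tau$ and the final jet population at the same angle. At late times, with $\tau'/\tau$ and $\zeta/\tau$ fixed,

$$
\mathcal C\to\frac{2\sqrt{\tau\tau'}}{\sqrt{(\tau+\tau')^2+(\zeta/2D)^2}} . \tag{9}
$$

At $\zeta=0$ this has the two-time form familiar from diffusive coarsening [13]. It gives $\mathcal C\approx0.94$ for $\tau=2\tau'$, in line with the close match reported in Ref. [4]. The match is not exact, however. Jets merge as the drive continues, and the memory of an early pattern decays as $\tau^{-1/2}$.

We now come to the asymmetry. Let $\mathcal N=\int db\,\mathrm{Tr}\rho_b$, so that $\langle N(\theta)\rangle=k_fR\,\mathcal N/2\pi$, and let $\|\cdot\|$ be the Hilbert-Schmidt norm. Our central result is that the normally ordered correlations between the directions $\theta$ and $\theta+\phi$ are

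$$
g^{(2)}(\epsilon\xi)=1+\frac1{\mathcal N^2}\Big\|\int db\,e^{i\xi b}\rho_b\Big\|^2, \tag{10}
$$

$$
g^{(2)}(\pi+\epsilon\xi)=1+\frac1{\mathcal N^2}\Big\|\int db\,e^{i\xi b+i\Theta(b)}\chi_b\Big\|^2,\qquad \Theta(b)=\zeta b^2-\Phi(b). \tag{11}
$$

These hold at any gain and for any density profile. The zero peak depends on neither the flight time nor the potential. The $\pi$ peak depends on both only through the phase $\Theta$. Three consequences follow at every drive time.

First, the areas of the two peaks differ only by shot noise:

$$
\int_{\pi\text{ peak}}\!(g^{(2)}-1)\,d\phi=\int_{0\text{ peak}}\!(g^{(2)}-1)\,d\phi+\frac1{\langle N(\theta)\rangle}. \tag{12}
$$

This is the constraint that emission in opposite pairs imposes, as Clark *et al.* anticipated [2]. It holds in the near field too, and it does not fix the heights.

Second, the heights obey

$$
\eta=\eta_0+\iint db\,db'\,K(b,b')\big\{1-\cos[\Theta(b)-\Theta(b')]\big\}. \tag{13}
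$$

Here $K=\mathrm{Tr}(\chi_b^T\chi_{b'})/\mathcal N^2\ge0$, and $\eta_0$ is the value for $W=\zeta=0$. Without rotational symmetry, $g^{(2)}(0)$ in $\eta$ means the average over $\theta$ and $\theta+\pi$. For the disk $K$ is strictly positive, so any barrier or mean field strictly increases the asymmetry *in momentum space*. As $W$ is scaled up, the far-field $\pi$ peak flattens out completely while keeping its area. Refraction is thus one source of the acollinearity proposed in Ref. [6].

Third, in the near field of the disk, $\zeta\to\infty$,

$$
g^{(2)}(\pi)-1\simeq\frac{\pi K(0,0)}{\zeta}. \tag{14}
$$

The peak grows linearly with $r$ for $R\ll r\ll k_fR^2$, whereas Eq. (1) gives $r^2$. The count behind Eq. (1) keeps one correlated pair of modes. In fact every chord carries correlated pairs, and those within a Fresnel zone $|b|\lesssim\zeta^{-1/2}$ add in phase.

At late times the integrals for the disk can be done. With $\ell^2=1/(4D\tau)$,

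$$
g^{(2)}(\epsilon\xi)=1+e^{-\ell^2\xi^2},\qquad
g^{(2)}(\pi+\epsilon\xi)=1+\frac{e^{-\ell^2\xi^2/(1+M^2)}}{\sqrt{1+M^2}}, \tag{15}
$$

up to errors $O(1/\tau)$ that are uniform in $\xi$ and $\zeta$. The asymmetry is therefore

$$
\boxed{\;\eta=1-\frac1{\sqrt{1+M^2}},\qquad M=\frac{\zeta-\zeta_*}{2D\tau}\;} \tag{16}
$$

where

$$
\zeta_*=\frac{E_*R}{\hbar v},\qquad E_*=V_0\Big(1-\frac{R}{R_{\rm out}}\Big)-2U_0n_0 . \tag{17}
$$

There is no fitting parameter. For fixed $\zeta\ne\zeta_*$, the small value $\eta\simeq M^2/2$ is also asymptotically exact. In particular, the far field retains $\eta\simeq\zeta_*^2/(8D^2\tau^2)$.

If $E_*>0$, the trap is a converging lens. The asymmetry falls to $O(\tau^{-4})$ at the distance $r_*=mv^2R/E_*$ and then *rises again*. At $r_*$ the lens images one detector onto the opposite one, as in two-photon imaging [14].

Equation (17) also suggests why no residual was seen in Ref. [4]. That work quotes $V_0=h\times200$ Hz, $R_{\rm out}\approx1.5R$ and $U_0n_0\approx h\times40$ Hz. The two terms of $E_*$ are then $h\times67$ Hz and $h\times80$ Hz. They nearly cancel, which makes the late-time residual about 25 times smaller than for the barrier alone.

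Even with $W=0$, far-field symmetry is a property of the shape. Consider a uniform convex condensate whose boundary is smooth and has positive curvature, driven above threshold in every direction. We find that $\eta_0=o(\tau^{-4})$ in all directions *if and only if the boundary is a circle*, and then $\eta_0$ is exponentially small. Inversion symmetry is not enough: an ellipse has $\eta_0\propto\tau^{-3}$ in directions off its axes.

*Conclusions.*— For a large condensate, Bose fireworks are the coherent sum of independent one-dimensional amplifiers. This yields both correlation peaks at any gain, the law of the asymmetry, and the accuracy of the density-wave template. A direct test is to raise the barrier at a long flight time, which should lower and broaden the $\pi$ peak and leave the zero peak unchanged.

The results have limits. They assume an undepleted condensate and a barrier well below the jet energy. We prove convergence as $\epsilon\to0$ without a rate, and we have made no comparison with simulations. Equations (9), (15) and (16) require a drive lasting several crossing times. The constant jet width of Ref. [2] was measured over at most about two crossing times, where Eqs. (10) and (11) should be used instead. The late-time regime lies nearer threshold: $G=1$ gives $\lambda_0\approx0.32$, $D\approx0.55$, and only about $10^2$ atoms per central mode at $\tau=6$.

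---

# Supplement: Coarsening density waves and persistent jet asymmetry in Bose fireworks

## I. Reduction of the Bogoliubov problem to chords

Write $\delta\psi=e^{-i\omega t/2}\psi$ and $\Psi=(\psi,\psi^\dagger)^T$. We also hold $U_0n_0R/\hbar v$ and $\mu R/\hbar v$ fixed. In scaled units Eq. (2) becomes

$$
\partial_t\Psi=[-i\sigma_3h+\mathcal V]\Psi,\qquad h=-\frac\epsilon2\nabla^2-\frac1{2\epsilon},\qquad \mathcal V=-iW\sigma_3+G\sigma_1+\mathcal V_{\rm osc}. \tag{S1}
$$

Here $\mathcal V_{\rm osc}$ is a sum of fixed bounded matrix functions of $\mathbf x$ times $e^{\pm i\Omega t}$ or $e^{\pm2i\Omega t}$, with $\Omega=\omega R/v\to\infty$. All terms of $\mathcal V$ vanish outside a fixed disk $\mathcal B$, and the drive stops at $t=\tau$. We use Eq. (S1) until $t_1=\tau+\mathrm{diam}\,\mathcal B$, and free flight for the physical time $r/v$ afterwards.

By the explicit form of the free propagator, the final density at position $\mathbf p/\zeta$ is, up to the Jacobian, $a^\dagger a$ with

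$$
a(\mathbf p)=\int d^2x\,f_{\mathbf p}^*(\mathbf x)\,\psi(\mathbf x,t_1),\qquad f_{\mathbf p}=\frac{e^{i\mathbf p\cdot\mathbf x-i\zeta x^2/2}}{2\pi}. \tag{S2}
$$

Let $\mathbf e(\theta)$ be the unit vector at angle $\theta$. We define $N(\theta)=\int_{-Q}^Qdq\,(\epsilon^{-1}+q)\,a^\dagger a$ at $\mathbf p=(\epsilon^{-1}+q)\mathbf e(\theta)$. The radial window $Q$ is sent to infinity after $\epsilon\to0$. By Wick's theorem, the connected part of $\langle{:}NN'{:}\rangle$ is the radial integral of $|\langle a^\dagger a'\rangle|^2+|\langle aa'\rangle|^2$.

Let $P=\mathrm{diag}(1,0)$ and $\Gamma=\langle\Psi\Psi^\dagger\rangle-P$. The blocks of $\Gamma$ are the normal and anomalous correlators, and $\Gamma(0)=0$. Since $P$ commutes with $\sigma_3h$, the source in the equation for $\Gamma$ is $J=\mathcal VP+P\mathcal V^\dagger$. With $\mathcal U$ the propagator of Eq. (S1),

$$
\langle F,\Gamma(t_1)F'\rangle=\int_0^{t_1}dt\,\langle y(t),J(t)\,y'(t)\rangle,\qquad y(t)=\mathcal U(t_1,t)^\dagger F . \tag{S3}
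$$

We need $F=(f_{\mathbf p},0)$ and $F=(0,f^*_{\mathbf p})$. These are not normalizable, but only the restriction of $y$ to $\mathcal B$ enters Eq. (S3). It is determined by

$$
y(t)=\mathcal U_0(t_1-t)^\dagger F+\int_t^{t_1}dt'\,\mathcal U_0(t'-t)^\dagger\,\mathcal V(t')^\dagger y(t'), \tag{S4}
$$

where $\mathcal U_0$ is the free propagator.

Near the directions $\theta$ and $\theta+\pi$,

$$
\mathbf p=\pm(\epsilon^{-1}+q)\,\mathbf e(\theta+\epsilon\xi)=\pm[\epsilon^{-1}\mathbf e+q\mathbf e+\xi\mathbf e_\perp]+O(\epsilon).
$$

So $F$ is a carrier $e^{\pm is/\epsilon}$ times a convergent envelope. Removing the carrier $e^{is/\epsilon}$ turns $h$ into $-i\partial_s-\epsilon\nabla^2/2$, and the other carrier is treated likewise. We can now pass to the limit in Eq. (S4), regarded as an equation in $C([0,t_1];L^2(\mathcal B))$:

1. The first term is a freely evolved Gaussian chirp. It converges uniformly on $\mathcal B$.
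2. $\mathcal U_0(t)$ converges strongly to $e^{-t\sigma_3\partial_s}$, by dominated convergence in Fourier space.
3. On any fixed continuous function of $t'$, the contribution of $\mathcal V_{\rm osc}$ tends to zero by the Riemann-Lebesgue lemma.
4. The $n$th iterate of the integral operator has norm at most $(Ct_1)^n/n!$, uniformly in $\epsilon$.

The iteration series therefore converges term by term, uniformly for bounded $q$ and $\xi$. Its limit solves the adjoint of Eq. (4).

If $F$ and $F'$ have opposite carriers, the integrand of Eq. (S3) is $e^{\pm2is/\epsilon}$ times a function that converges in $L^1$, so the integral vanishes. This removes $\langle aa'\rangle$ at nearby angles and $\langle a^\dagger a'\rangle$ at opposite angles. For equal carriers, the oscillating part of $J$ drops out, and Eq. (S3) tends to the same expression for Eq. (4). That expression is diagonal in $b$.

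Now remove $W$ with the phase $\varphi(s,b)=\int_{-\infty}^sW\,ds'$, which leaves $P$ unchanged. The chord correlator at the end of the drive is $\mathcal TP\mathcal T^T-P$. The generator $\mathcal L=-\sigma_3\partial_s+G\sigma_1$ satisfies $\mathcal L^T\sigma_3+\sigma_3\mathcal L=0$, so

$$
\mathcal T\sigma_3\mathcal T^T=\mathcal T^T\sigma_3\mathcal T=\sigma_3 . \tag{S5}
$$

The blocks of the correlator are therefore $\rho_b$, $\chi_b$ and, for the backward wave, $\bar\rho_b=\mathcal T_{21}\mathcal T_{21}^T$.

At time $t_1$ the forward wave lies beyond $\mathcal B$, where $\varphi=\Phi(b)$. The backward wave lies on the other side, where $\varphi=0$. Restoring $W$ thus multiplies $\chi_b$ by $e^{-i\Phi(b)}$ and leaves $\rho_b$ and $\bar\rho_b$ unchanged. The transverse chirp $e^{i\zeta b^2/2}$ cancels in $\langle a^\dagger a'\rangle$ and doubles in $\langle aa'\rangle$. Hence

$$
\langle a^\dagger a'\rangle\to\int\frac{db}{2\pi}\,e^{-i\xi b}\tilde\rho_b(q,q'),\qquad
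\langle aa'\rangle\to\int\frac{db}{2\pi}\,e^{i\xi b+i\Theta(b)}\tilde\chi_b(q,q'), \tag{S6}
$$

at relative angles $\epsilon\xi$ and $\pi+\epsilon\xi$ respectively. The tilde denotes a translation, a chirp and a Fourier transform in $s$. These maps are unitary and independent of $b$.

Finally, let $\mathcal T^0$ be the chord propagator at $G=0$. The first Dyson term of $\mathcal T-\mathcal T^0$ has a kernel bounded by $G_{\max}/2$. Higher terms follow from it by translations and multiplications by $G$, so the full kernel is bounded by $\frac12G_{\max}e^{G_{\max}\tau}$. Its support is bounded because waves travel at unit speed. Thus $\chi_b$ is Hilbert-Schmidt and $\rho_b$ is of trace class, uniformly in $b$. Sending $Q\to\infty$ with Plancherel's theorem gives Eqs. (10) and (11).

## II. Consequences valid at any gain

Equation (S5) gives $\chi_b\chi_b^T=\rho_b+\rho_b^2$ and $\chi_b^T\chi_b=\bar\rho_b+\bar\rho_b^2$. So $\rho_b$ and $\bar\rho_b$ have the same nonzero eigenvalues, and $\|\chi_b\|^2=\|\rho_b\|^2+\mathrm{Tr}\rho_b$. Integrating Eqs. (10) and (11) over $\xi$ with Parseval's identity, the areas differ by $2\pi/\mathcal N$. Since $d\phi=\epsilon\,d\xi$, this is Eq. (12).

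Expanding the norm in Eq. (11) at $\xi=0$ gives Eq. (13), with

$$
\mathcal N^2\eta_0=\tfrac12\Big\|\int db\,\rho_b\Big\|^2+\tfrac12\Big\|\int db\,\bar\rho_b\Big\|^2-\Big\|\int db\,\chi_b\Big\|^2 . \tag{S7}
$$

Every Dyson term has a nonnegative kernel that increases with $G$. In particular, $\chi_b(s,s')$ is at least its first-order value, which is $\frac12G(\frac{s+s'}2,b)$ for $0<s-s'<2\tau$. It follows that

$$
K(b,b')\ge\frac{\tau}{2\mathcal N^2}\int ds\,G(s,b)\,G(s,b'). \tag{S8}
$$

This is positive for any two chords of the disk.

For the disk, with $\varrho=R_{\rm out}/R$,

$$
\Phi(b)=\frac{2R}{\hbar v}\Big[V_0\sqrt{\varrho^2-b^2}+(2U_0n_0-V_0)\sqrt{1-b^2}\Big]=\Phi(0)+\zeta_*b^2+O(b^4). \tag{S9}
$$

Unless $V_0=U_0=0$, this function is analytic and nonconstant on $|b|<1$, so $\eta>\eta_0$ at $\zeta=0$. Also $\Phi'\neq0$ almost everywhere. When $W$ is scaled up, the integral in Eq. (11) therefore tends to zero by the Riemann-Lebesgue lemma.

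For the near field, recall the Fresnel limit. If $f$ has bounded variation and is continuous at $0$, then $\sqrt\zeta\int_{-1}^1e^{i\zeta b^2}f\,db\to\sqrt\pi e^{i\pi/4}f(0)$. The left side is bounded by a constant times $\sup|f|+\mathrm{Var}f$.

Apply this to $f=e^{-i\Phi(b)}\chi_b(s,s')$. The kernel $\chi_b(s,s')$ is uniformly bounded, and it decreases with $|b|$ because $G$ does. By the Dyson series it is continuous at $b=0$ for almost all $(s,s')$. Dominated convergence gives $\zeta\|\int db\,e^{i\Theta}\chi_b\|^2\to\pi\|\chi_0\|^2$, which is Eq. (14).

## III. Late-time behavior of the correlation peaks

Take $G$ constant on a chord $0<s<L$, and let $z$ be an eigenvalue of $\mathcal L$ with $\mathrm{Re}\,z>0$. Square integrability forces the first component to vanish at $s=0$ and the second at $s=L$. On the chord they are proportional to $\sin\kappa s$ and $(\kappa\cos\kappa s+z\sin\kappa s)/G$, where $\kappa^2=G^2-z^2$. Hence

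$$
\kappa\cos\kappa L+z\sin\kappa L=0 .
$$

The degenerate case $\kappa=0$ gives $z=-1/L$ and is excluded. Otherwise $\kappa=\pm G\sin\kappa L$ and $z=\mp G\cos\kappa L$.

Put $\kappa L=\alpha+i\beta$. The imaginary part of the first relation is $\beta=\pm GL\cos\alpha\sinh\beta$. If $\beta\ne0$, then $\mathrm{Re}\,z=-(\beta/L)\coth\beta<0$. So all unstable eigenvalues are real, a special case of a result for Zakharov-Shabat systems [15]. The largest has the smallest $\kappa>0$ with $\cot\kappa L<0$, which is Eq. (6). Differentiating that equation gives

$$
\Lambda\equiv\frac{d\lambda}{dL}=\frac{\kappa^2}{1+\lambda L}, \tag{S10}
$$

and Eq. (7) follows from $L=2-b^2+O(b^4)$.

For a chord with midpoint $s_0$, the eigenvector is $Y=(u^+,u^-)^T$ with $u^\pm(s)=u_L(\pm(s-s_0))$. The normalized profile is

$$
u_L(s)=\sqrt{\frac{2\lambda}{1+\lambda L}}\times
\begin{cases}0,& s<-L/2,\\ \sin\kappa(s+L/2),&|s|<L/2,\\ (\kappa/G)\,e^{-\lambda(s-L/2)},& s>L/2.\end{cases} \tag{S11}
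$$

Since $\mathcal L^T=\sigma_1\mathcal L\sigma_1$, the left eigenvector is $\sigma_1Y$. Direct integration gives $Y^T\sigma_1Y=2\lambda/G\neq0$. The eigenvalue is thus simple, with projector $\Pi=(G/2\lambda)\,Y(\sigma_1Y)^T$.

The propagator $\mathcal T(1)$ is a compact perturbation of the unitary $\mathcal T^0(1)$. Its spectrum outside the unit circle therefore consists of the isolated eigenvalues $e^z$ found above. So $\mathcal T(\tau)(1-\Pi)=O(e^{(\lambda-\delta)\tau})$ in operator norm, for some $0<\delta<\lambda$. This is locally uniform in $L$, because $\mathcal T(1)$ is norm continuous in $L$ [16].

To obtain the same bound in Hilbert-Schmidt norm, use

$$
\mathcal T(\tau)-\mathcal T^0(\tau)=\sum_{j=0}^{\tau-1}\mathcal T(\tau-1-j)\,[\mathcal T(1)-\mathcal T^0(1)]\,\mathcal T^0(j),
$$

with one shorter step if $\tau$ is not an integer. The bracket is Hilbert-Schmidt. Multiplying by $1-\Pi$ gives a geometric sum, while $\Pi\mathcal T^0$ stays bounded. Hence

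$$
\|\mathcal T-\mathcal T^0-e^{\lambda\tau}\Pi\|\le Ce^{(\lambda-\delta)\tau}. \tag{S12}
$$

With relative error $O(e^{-\delta\tau})$, in trace norm for $\rho_b$ and $\bar\rho_b$, we obtain

$$
\rho_b=\nu\,u^+u^{+T},\qquad\bar\rho_b=\nu\,u^-u^{-T},\qquad\chi_b=\nu\,u^+u^{-T},\qquad \nu=\frac{G^2e^{2\lambda\tau}}{4\lambda^2}. \tag{S13}
$$

Chords shorter than the longest one by a fixed amount are exponentially negligible, by Eq. (S10) and monotonicity in $G$.

Let $w(b)=\nu/\mathcal N$ and $\alpha_\pm=\langle u_b^\pm,u_{b'}^\pm\rangle$. Up to exponentially small terms,

$$
K=w(b)w(b')\,\alpha_+\alpha_-,\qquad \eta_0=\tfrac12\iint db\,db'\,w(b)w(b')\,(\alpha_+-\alpha_-)^2 . \tag{S14}
$$

In the disk $s_0=0$, so $\alpha_+=\alpha_-$ and $\eta_0$ is exponentially small. By Eq. (7), $w$ differs by $O(1/\tau)$ in $L^1$ from a normalized Gaussian of variance $\ell^2=1/(4D\tau)$. Also $u_b^\pm=u_0^\pm+O(b^2)$ in $L^2$, and $\Theta=\Theta(0)+(\zeta-\zeta_*)b^2+O(b^4)$, with a remainder independent of $\zeta$.

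The phase factors have unit modulus, so these replacements cost $O(1/\tau)$ uniformly in $\xi$ and $\zeta$. What remains is

$$
\int\frac{db}{\sqrt{2\pi}\,\ell}\,e^{-(1-iM)b^2/2\ell^2+i\xi b}=\frac{e^{-\ell^2\xi^2/2(1-iM)}}{\sqrt{1-iM}} . \tag{S15}
$$

Its squared modulus gives Eqs. (15) and (16), with $M=0$ for the zero peak.

For fixed $\zeta$, expand the cosine in Eq. (13) instead. The Gaussian average of $(b^2-b'^2)^2$ is $4\ell^4$, so $\eta=M^2/2+o(\tau^{-2})$. At $\zeta=\zeta_*$ the phase difference is quartic, and $\eta=O(\tau^{-4})$.

## IV. Correlation between density waves and jets

Let $\psi(\mathbf x,0)$ be circular Gaussian white noise. We keep the amplified field, meaning the driven minus the undriven solution with the same seed. Each measured amplitude is then the pairing of the seed with a difference of integral terms from Eq. (S4). These terms converge in $L^2$ by Sec. I. The amplitudes therefore tend to circular Gaussian variables with the covariances of Eq. (4).

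By Eq. (S12), the amplified field on a chord is $c(b)\sqrt\nu\,Y_b$, up to an exponentially small relative error. Here $c(b)$ is the projection of the seed on $\sigma_1Y_b$. It is white noise of constant strength and does not depend on time.

The density wave is $\delta n=\sqrt{n_0}\,(e^{-i\vartheta}\psi+{\rm c.c.})$, where $\vartheta$ is half the drive phase. The structure factor $S$ is the radial integral of the squared modulus of its Fourier transform near $k_f$. By Plancherel's theorem in $s$,

$$
S\propto\int ds\,\Big|\int db\,e^{-i\xi b}c(b)\sqrt{\nu(b,\tau')}\,d_b(s)\Big|^2,
$$

$$
N\propto\int ds\,\Big|\int db\,e^{-i\xi b}c(b)\sqrt{\nu(b,\tau)}\,e^{i\zeta b^2/2-i\Phi(b)}u_b^+(s)\Big|^2 .
$$

Here $d_b=e^{-i\varphi}(e^{-i\vartheta}u_b^++e^{i\vartheta}u_b^-)$ on the chord and zero elsewhere. It is continuous in $L^2$ at $b=0$. It is nonzero for every $\vartheta$, because $u^+$ and $u^-$ are linearly independent on the chord.

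At late times only $b=O(\tau^{-1/2})$ contributes, so $d_b$, $u_b^+$ and $\Phi$ may be evaluated at $b=0$. Then $S\propto|\mathcal A(\xi,\tau')|^2$ and $N\propto|\mathcal A(\xi,\tau-i\zeta/2D)|^2$, with

$$
\mathcal A(\xi,t)=\int db\,c(b)\,e^{-i\xi b+(\lambda_0-Db^2)t}. \tag{S16}
$$

This function solves Eq. (8). For circular Gaussian variables, the correlation coefficient of two intensities is the squared modulus of that of the amplitudes. Thus

$$
\mathcal C\to\frac{\big|\int db\,e^{-[D(\tau+\tau')-i\zeta/2]b^2}\big|^2}{\int db\,e^{-2D\tau b^2}\int db\,e^{-2D\tau'b^2}},
$$

which is Eq. (9).

## V. Dependence of the far-field asymmetry on shape

Take a uniform convex condensate as in the main text, with $W=\zeta=0$. Measure $b$ from the longest chord in the direction $\theta$. Positive curvature gives $L''(0)<0$, so $w$ is asymptotically Gaussian with variance $\ell^2=1/(2\Lambda|L''(0)|\tau)$.

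Consider two chords whose lengths differ by $\Delta L$ and whose midpoints differ by $\Delta s$. The autocorrelation of $u_L$ is even, so

$$
\alpha_+-\alpha_-=\int ds\,[u_{L+\Delta L}(s)-u_L(s)]\,[u_L(s+\Delta s)-u_L(s-\Delta s)] .
$$

Both difference quotients converge in $L^2$, by Eq. (S11). Hence $\alpha_+-\alpha_-=[c_0+o(1)]\,\Delta L\,\Delta s$ for a constant $c_0$.

To find $c_0$, combine the eigenvalue equations of two chords labeled 1 and 2. The derivative terms integrate to zero, leaving

$$
(\lambda_1+\lambda_2)(\alpha_+-\alpha_-)=\int ds\,(G_2-G_1)(u_1^+u_2^--u_1^-u_2^+). \tag{S17}
$$

For the chords $[0,L]$ and $[0,L+d]$, Eq. (S11) makes the right side $\lambda\Lambda d^2+O(d^3)$. Here $\Delta L=d$ and $\Delta s=d/2$, so $c_0=\Lambda>0$.

Now insert $\Lambda\Delta L\simeq(b^2-b'^2)/(4\ell^2\tau)$ into Eq. (S14). The Gaussian averages of $(b^2-b'^2)^2(b-b')^2$ and $(b^2-b'^2)^4$ are $24\ell^6$ and $144\ell^8$. Therefore

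$$
\eta_0\simeq\frac{3\,s_0'(0)^2\,\ell^2}{4\tau^2}\propto\tau^{-3},\qquad\text{or}\qquad
\eta_0\simeq\frac{9\,s_0''(0)^2\,\ell^4}{8\tau^2}\propto\tau^{-4}\quad\text{if } s_0'(0)=0 . \tag{S18}
$$

So $\eta_0=o(\tau^{-4})$ in every direction requires $s_0'(0)=s_0''(0)=0$ in every direction.

The first condition, together with $L'(0)=0$, says that the longest chord meets the boundary at right angles at both ends. For an ellipse this fails off the axes. If it holds for all $\theta$, the support function $H$ satisfies $H'(\theta)+H'(\theta+\pi)=0$, so the width is constant. The radii of curvature $H+H''$ at the two ends then add up to that width. The second condition makes these radii equal. The curvature is therefore constant, and the boundary is a circle. The converse was shown in Sec. III.
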